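# Amplitude, Phase and Branches of a Curved Lorentzian 4-Simplex in Complex Chern–Simons Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravity models built on $\mathrm{SL}(2,\mathbb C)$ Chern–Simons theory are known to oscillate with the curved Regge action, but with an uncomputed amplitude, an undetermined phase constant, and only spacelike tetrahedra. For either sign of the cosmological constant, we obtain the one-loop amplitude in closed form, fix the constant, count the branches, and admit timelike tetrahedra and triangles.

---

A path integral over geometries needs both an action and a measure. In three dimensions the quantum $6j$-symbol supplies the two together: its asymptotics is the cosine of the curved Regge action, with a known phase shift and an amplitude that is an explicit function of the edge lengths [1]. A theory of our accelerating universe calls for the same control in four Lorentzian dimensions.

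Haggard, Han, Kamiński and Riello took the first step [2,3,4]. They encoded a constant curvature 4-simplex with spacelike tetrahedra in a flat connection on the complement $M_3$ of the graph $\Gamma_5\subset S^3$. They then showed that two branches of the Chern–Simons (CS) wave function differ in phase by the Regge action plus a constant $C_{12}$. Their letter [2] left open this constant, the Maslov index, the amplitudes of the branches, and the role of any further branches.

Han subsequently defined a finite state-integral model [5]. Its asymptotic formula still contains an undetermined constant and two unevaluated Hessian factors. Kamiński and Pan proved that these Hessians are non-degenerate, without computing them [6]. Timelike tetrahedra have been treated at $\Lambda=0$ [7,8]. At $\Lambda\neq0$, Liu and Pan reconstructed a single Lorentzian tetrahedron and left the four-dimensional problem open [9].

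In this letter we complete the leading-order analysis of the wave function of [2]. We find its amplitude as an elementary function of the ten edge lengths. We compute the relative phase exactly, for every convex polytope with spacelike or timelike faces, and in the setting of [2] we find $C_{12}=0$. We also show that there are 32 branches in our polarization, of which the boundary data select two. Theorem 5 assembles these results.

As in [2], we work with the WKB wave function, defined in Eq. (2) below. Our theorems concern this object. We do not prove that a non-perturbative state integral is asymptotic to it.

*Simplices from parallel normals*—Put $\kappa=\Lambda/3$ and realize (A)dS as the quadric $X\cdot X=1/\kappa$ in $\mathbb R^5$. The signature is $(-{+}{+}{+}{+})$ for $\kappa>0$ and $(-{-}{+}{+}{+})$ for $\kappa<0$. A convex polytope is the intersection of the quadric with a pointed five-dimensional polyhedral cone whose nonzero vectors satisfy $\kappa X\cdot X>0$.

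For a simplex with vertices $X_0,\dots,X_4$ set
$$z_{ij}=\kappa X_i\cdot X_j=\cos(\sqrt\kappa\,\ell_{ij}),$$
where $\ell_{ij}^2$ is the signed squared edge length. The cone condition says that $z$ is strictly copositive: $\sum z_{ij}\lambda_i\lambda_j>0$ for all nonzero $\lambda$ with $\lambda_i\geq0$. In particular $z_{ij}>-1$. For both signs of $\kappa$ we have $\det z<0$.

Tetrahedron $a$ is opposite $X_a$, and triangle $ab$ is shared by tetrahedra $a$ and $b$. The manifold $M_3$ is a thickening of the 1-skeleton, so a flat $\mathrm{SO}^+(1,3)$ connection on it is a set of ten edge transports modulo gauge.

We impose geometricity by choosing, for each $a$, a nonzero vector $N_a$ that is parallel along the edges of tetrahedron $a$. It may have any causal type and is taken up to scale. The products $G_{ab}=N_a\cdot N_b$ do not depend on the vertex at which they are evaluated. At vertex $i$ define $\delta_i=(-1)^i\,\mathrm{vol}(N_0,\dots,\widehat{N_i},\dots,N_4)$.

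**Theorem 1.** *Fix $|\kappa|$. Labelled 4-simplices in oriented (A)dS, with faces of any causal type and up to orientation-preserving isometry, are in bijection with the gauge classes of these data for which $\det G\ne0$, all $\delta_i\neq0$, and*
$$z_{ij}=-\frac{\operatorname{cof}(G)_{ij}}{\delta_i\delta_j}\tag{1}$$
*is strictly copositive. Equation (1) gives the edge lengths, and $\kappa$ has the sign of $-\det G$.*

The Gram matrix method comes from [2,3], and the copositivity test appears for tetrahedra in [9].

*Proof:* Give $\mathbb R^5$ the metric $G$ in a basis $n_a$, with dual basis $n^i$. The map $\phi_i:N_a\mapsto n_a$, $a\ne i$, is an isometry from the Minkowski space at vertex $i$ onto $(n^i)^\perp$. Hence $n^i\cdot n^i=-\delta_i^2/\det G$, which fixes the signature and the sign of $\kappa$.

The line through $n^i$ meets the quadric twice. Orient $\mathbb R^5$, and let $X_i$ be the point at which $\phi_i$ preserves orientation. Since
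$$\det(n^i,n_0,\dots,\widehat{n_i},\dots,n_4)=(-1)^i(n^i\cdot n^i)\det(n_0,\dots,n_4),$$
we get $X_i=\beta n^i/\delta_i$, with $\beta$ independent of $i$ and $\beta^2=-\det G/\kappa$. This gives Eq. (1). By copositivity the $X_i$ span a simplex.

Along edge $ij$, the given transport and the Levi-Civita transport are both orientation-preserving isometries $X_i^\perp\to X_j^\perp$ that fix the three $n_a$ with $a\ne i,j$. An isometry fixing a hyperplane pointwise is the identity or a reflection, so the two agree. It follows that the $\phi_i$ either all preserve or all reverse time orientation, and $\phi_i$ or $-\phi_i$ is the required gauge transformation.

Conversely, the normals of a simplex form a basis of $\mathbb R^5$ and are parallel along its tetrahedra. Applied to them, the construction returns the simplex. ∎

*Chern–Simons wave function*—Let $I[A]=\frac1{4\pi}\int_{M_3}\mathrm{tr}(A\,dA+\frac23A^3)$. The action in units of $\hbar$ is $\mathrm{Re}(kI)$, with $\mathrm{Re}\,k\in\mathbb Z$, and the semiclassical limit is $|k|\to\infty$. On flat connections,
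$$\delta I=\vartheta\equiv-\frac1{4\pi}\int_{\partial M_3}\mathrm{tr}(A\wedge\delta A).$$
Thus $e^{i\mathrm{Re}(kI)}$ is a parallel section of the prequantum bundle over the Lagrangian $\mathcal L_{\mathbf A}=\mathrm{SL}(2,\mathbb C)^6/\mathrm{SL}(2,\mathbb C)$ of flat connections [10].

The boundary $\partial M_3$ consists of ten annuli and five four-holed spheres $\mathcal S_a$, each running along the edges of a tetrahedron. A trinion decomposition is given by the ten triangles and one quadrilateral in each tetrahedron. Reference [2] leaves the quadrilaterals free. We choose the five that avoid the edges $13$ and $24$.

Write the fifteen half-traces as $t=\cosh u$, with $u=(u_{ab},u_a)$. Where all $t\ne\pm1$ and the holonomy of each trinion is irreducible, $u$ and the logarithmic Fenchel–Nielsen twists $v$ are Darboux coordinates [4,11]. The connection on $\mathcal S_a$ is determined by its four $u_{ab}$ together with $u_a$ and $v_a$. We normalize $v$ and trivialize the prequantum bundle so that $\vartheta=\sum v\,du$. On a branch $\alpha$ of $\mathcal L_{\mathbf A}$ the section is then $e^{i\mathrm{Re}(kW_\alpha)}$, with $dW_\alpha=\sum v\,du$.

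The one-loop factor of CS theory is the half-density of Reidemeister torsion [12,13]. Because $M_3$ retracts onto six circles, the torsion is the holomorphic volume form $\mu$ induced on $\mathcal L_{\mathbf A}$ by Haar measure, and the half-density is $|\mu|$. We therefore define, up to an overall constant,
$$Z(u)=\sum_\alpha R_\alpha\,e^{i\mathrm{Re}(kW_\alpha)},\qquad R=\frac{\prod|\sinh u|}{|J|},\qquad dt_1\wedge\dots\wedge dt_{15}=J\mu .\tag{2}$$
The sum includes all lifts of the five $v_a$, which is Poisson dual to quantizing the $u_a$. The lifts of the $v_{ab}$ will be handled by quantizing the areas. At a caustic a term is replaced by the usual oscillatory integral.

No Maslov phases occur in Eq. (2), as expected from [13]. Indeed, near a caustic the complex Lagrangian has a holomorphic generating family $\Phi(u,\theta)$. The $\theta$-Hessian of $\mathrm{Re}(k\Phi)$ changes sign under $\delta\theta\to i\,\delta\theta$, so its signature is zero.

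*WKB phase*—Integrating the Schläfli identity, as in [2], leaves a constant undetermined. We evaluate the phase directly, using Chern's transgression form and the relation between $\mathrm{tr}\,F\wedge F$ and 4-volume exploited in [3]. The argument applies to any convex polytope $\mathcal K$ whose facets and 2-faces are not null, with $M_3$ the complement of its dual graph.

Let $V$ be the volume of $\mathcal K$ and $\mathrm a_{ab}$ the areas of its 2-faces. Let $\nu_a$ be the unit normals, with $\nu_a\cdot X\le0$ on $\mathcal K$. Set $\sigma_{ab}=1$ for a timelike 2-face and $\sigma_{ab}=-1$ for a spacelike one. With $\nu=(1-\tau)\nu_a+\tau\nu_b$, define
$$\Theta^{\mathbb C}_{ab}=-\sigma_{ab}\,|\nu_a\wedge\nu_b|\int_0^1\frac{d\tau}{\nu\cdot\nu+i0}=\Theta_{ab}-\frac{i\pi}{2}m_{ab}.\tag{3}$$
Here $\Theta_{ab}$ is real and $m_{ab}\in\{0,1,2\}$ counts the null vectors on the segment. The imaginary part follows because $|\partial_\tau(\nu\cdot\nu)|=2|\nu_a\wedge\nu_b|$ at each of them.

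Up to conventions, these are Sorkin's complex angles [14]. At a timelike 2-face, $-\Theta_{ab}$ is the angle between the outward normals. Between spacelike facets, $\Theta_{ab}$ is the usual boost angle, negative if both face the same time direction and positive otherwise.

The chiral spinor bundles $E^\pm$ of (A)dS, restricted to the 1-skeleton, give two parity-related flat connections $A^\pm$ on $M_3$. As the proof shows, their boundary values differ only by twists of the annuli. Their relative phase is $\mathrm{Re}(kI_{12})$, where
$$I_{12}=I[A^+]-I[A^-]-\int_{A^-}^{A^+}\vartheta$$
and the integral follows these twists. For a simplex this is $W_+-W_-$, because $u$ is constant along the twists.

**Theorem 2.** *For the twist path constructed below,*
$$I_{12}=\frac{\Lambda}{6\pi i}\Big(\sum\mathrm a_{ab}\Theta^{\mathbb C}_{ab}-\Lambda V\Big)\pmod{2\pi}.\tag{4}$$

*Proof:* View $\mathcal K$ as a Euclidean polytope in a cross-section of its cone. Let $S^3$ be the boundary of a small neighborhood of it, and let $r:S^3\to\partial\mathcal K$ be the nearest-point map. This piecewise smooth map has degree one. It divides $S^3$ into a ball over each facet, a tube (face)$\times[0,1]$ over each 2-face, and $M_3$ over the 1-skeleton. Pull back $E^\pm$ by $r$.

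Choose a complex vector field $N$ along $r$, tangent to (A)dS, with $N\cdot N=1$. On ball $a$ take $N=\nu_a/\sqrt{\nu_a\cdot\nu_a}$, with $\sqrt{-1}=i$. On tube $ab$ take $N=\nu/\sqrt{\nu\cdot\nu}$, deforming the $\tau$-contour so that $\nu\cdot\nu$ passes above zero. This field extends over $M_3$ because the complex unit sphere is 2-connected.

Clifford multiplication by $N$ identifies $E^-$ with $E^+$ as $\mathrm{SL}(2,\mathbb C)$ bundles. The two connections then differ by
$$\psi=A^+-A^-=-N\,DN.$$
On the balls $\psi=0$. On a tube $\psi=-N\dot N\,d\tau$, and $N\dot N$ is parallel along the face. So the straight path from $A^-$ to $A^+$ stays flat on $\partial M_3$ and only twists the annuli. This is our twist path.

Introduce the transgression form
$$T=\mathrm{tr}\big(2\psi\wedge F^-+\psi\wedge D^-\psi+\tfrac23\psi^3\big).$$
The CS forms of $A^+$ and $A^-$ differ by $T-d\,\mathrm{tr}(A^-\wedge\psi)$. Along the straight path, $\int\vartheta=-\frac1{4\pi}\int_{\partial M_3}\mathrm{tr}(A^-\wedge\psi)$. The boundary terms cancel, and $T$ vanishes on the balls, so
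$$4\pi I_{12}=\int_{M_3}T=\int_{S^3}T-\sum_{\rm tubes}\int T .\tag{5}$$

Use the Clifford relation $xy+yx=2x\cdot y$, with $e_0e_1e_2e_3=\pm i$ on $E^\pm$. For mutually orthogonal vectors,
$$F(x,y)=\tfrac\kappa2\,xy,\qquad \mathrm{tr}_\pm(pqxy)=\pm2i\,\mathrm{vol}(p,q,x,y).$$
Hence $\mathrm{tr}_\pm F\wedge F=\pm3i\kappa^2\,\mathrm{vol}$. Stokes' theorem on $\mathcal K$ gives $\int_{S^3}T=6i\kappa^2V$ modulo $8\pi^2$. The ambiguity is the winding number of the gauge transformation $N$.

On a tube $T=2\,\mathrm{tr}(\psi\wedge F)$. Let $(x,y)$ be an orthonormal frame of the face, with $(\partial_\tau,x,y)$ positively oriented. Then
$$T(\partial_\tau,x,y)=-2i\kappa\,\mathrm{vol}(N,\dot N,x,y)=-2i\kappa\,\frac{\mathrm{vol}(\nu_a,\nu_b,x,y)}{\nu\cdot\nu}.$$

To find the sign, take two vectors normal to the face: $o$ pointing out of $\mathcal K$ through facet $a$, and $n$ tangent to facet $a$ and pointing out through facet $b$. The boundary orientation means $\mathrm{vol}(o,n,x,y)>0$. The pairings of $(\nu_a,\nu_b)$ with $(o,n)$ form a triangular matrix with positive diagonal, and the metric on the normal plane has determinant of sign $\sigma_{ab}$. Therefore $\mathrm{vol}(\nu_a,\nu_b,x,y)=\sigma_{ab}|\nu_a\wedge\nu_b|$.

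The tube thus contributes $2i\kappa\,\mathrm a_{ab}\Theta^{\mathbb C}_{ab}$, and Eq. (5) gives Eq. (4). ∎

Define signed spins by $j_{ab}=\Lambda\,\mathrm{Re}(k)\,\mathrm a_{ab}/12\pi$ on spacelike faces and $j_{ab}=\Lambda\,\mathrm{Im}(k)\,\mathrm a_{ab}/12\pi$ on timelike faces. An extra half-turn of $N$ along a tube shifts $\Theta^{\mathbb C}_{ab}$ by $\pm i\pi$ or $\pm\pi$, respectively, and so shifts the phase by $\pm2\pi j_{ab}$.

When the connections on the $\mathcal S_a$ are irreducible, their only automorphisms are $\pm1$. Twist paths then differ by full turns on single tubes, and by half-turns on all tubes at one ball. The phase is independent of the path precisely when
$$2j_{ab}\in\mathbb Z,\qquad \sum_bj_{ab}\in\mathbb Z\ \text{ for each }a.\tag{6}$$
Its value is
$$\mathrm{Re}(kI_{12})=\frac{\Lambda\,\mathrm{Im}\,k}{6\pi}\Big(\sum\mathrm a_{ab}\Theta_{ab}-\Lambda V\Big)-\pi\sum m_{ab}j_{ab}\pmod{2\pi}.\tag{7}$$

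By Eq. (6), the spins on the faces separating any set of facets from its complement have an integer sum. The number $m_{ab}$ is odd exactly between a spacelike and a timelike facet, so $\sum m_{ab}j_{ab}$ is an integer.

If all facets are spacelike, then $m_{ab}=2$ between future-facing and past-facing facets, and $m_{ab}=0$ otherwise. The integer is then even and the last term of Eq. (7) drops out. This proves that $C_{12}=0$.

*WKB amplitude*—We return to the simplex. Put $c_{ij}=\sqrt{(1+z_{ij})/2}$ and
$$c_{\rm s}=c_{01}c_{02}c_{03}c_{04},\qquad c_{\rm r}=c_{12}c_{23}c_{34}c_{41}.$$
For $i,j\in\{1,2,3,4\}$, counted cyclically, define
$$g_{ij}=\frac{z_{ij}-z_{0i}z_{0j}}{(1+z_{0i})(1+z_{0j})},\qquad f_i=g_{i,i+1}+g_{ii}\,g_{i+1,i+1}.$$
With $C$ the cofactor matrix of $g$, set
$$P=\sum_{i=1}^4f_i\,C_{i,i+1},\qquad Q=\sum_{i=1}^4(-1)^if_i\,g_{i+2,i+3}.$$

**Theorem 3.** *For every 4-simplex in (A)dS, the Jacobian in Eq. (2) has the same modulus at $A^+$ and $A^-$, namely*
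$$|J|=\frac{|1-z_{13}|\,|1-z_{24}|\;c_{\rm s}}{2^{14}\,c_{13}\,c_{24}\,c_{\rm r}^4}\;|\det z|^{3/2}\sqrt{P^2+|\det g|\,Q^2}.\tag{8}$$

*Proof:* Write $h\in\mathrm{SL}(2,\mathbb C)$ as a complex unit quaternion, with scalar part $\langle h\rangle=\frac12\mathrm{tr}\,h$ and vector part $s$. Conjugation rotates $s$. We normalize $\mu$ with the Haar form $d^3s/\langle h\rangle$ and with rotations of unit angular velocity. Square brackets denote triple products.

*(i) The Jacobian at an arbitrary connection.* Gauge fix the edges $0i$ to the identity. Let $h_{ij}$ be the remaining transports, and let $h_i=h_{i,i+1}$ have vector part $s_i$. Nine of the half-traces are
$$\langle h_i\rangle,\qquad\langle h_ih_{i+1}\rangle,\qquad\langle h_1h_2h_3h_4\rangle .\tag{9}$$
Three more are $\langle h_{13}q\rangle$ with $q=1,\ (h_1h_2)^{-1},\ h_3h_4$. The last three are their analogs for $h_{24}$.

The Jacobian is therefore block triangular. Under $\delta h_{13}=\xi h_{13}$, the variation of $\langle h_{13}q\rangle$ is minus the scalar product of $\xi$ with the vector part of $h_{13}q$. Hence
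$$J=\pm B_{13}B_{24}K.$$
Here $B_{ij}$ is the triple product of the vector parts of the three triangle holonomies that begin with edge $ij$, and $K$ is the Jacobian of the functions (9).

The Haar denominators cancel against $d\langle h_i\rangle=-d(s_i^2/2)/\langle h_i\rangle$. So, up to sign, $K$ is the Jacobian of $s_i^2/2$, $s_i\cdot s_{i+1}$ and $\langle h_1h_2h_3h_4\rangle$ with respect to $d^{12}s$ modulo rotations.

In polar coordinates, $d^3s_1\,d^3s_2$ is the Haar form of the rotations times $d(s_1^2/2)\,d(s_2^2/2)\,d(s_1\cdot s_2)$. Dividing $d^3s_3$ by $d(s_3^2/2)\,d(s_2\cdot s_3)$ leaves the one-form dual to the vector field $Y_3:\delta s_3=s_2\times s_3$. In the same way $s_4$ leaves $Y_4:\delta s_4=s_1\times s_4$.

Put $b_i=[s_{i+1},s_{i+2},s_{i+3}]$. Then $Y_3(s_3\cdot s_4)=b_1$ and $Y_4(s_3\cdot s_4)=-b_2$. The remaining $2\times2$ determinant is thus the derivative of $\langle h_1h_2h_3h_4\rangle$ along $b_2Y_3+b_1Y_4$. This field rotates $s_3$ and $s_4$ with the common angular velocity
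$$\omega=b_2s_2-b_3s_3=b_1s_1-b_4s_4,$$
where the two forms agree by Cramer's rule. If $S$ and $S'$ are the vector parts of $h_1h_2$ and $h_3h_4$, we obtain
$$K=[\omega,S,S'].\tag{10}$$

*(ii) The holonomies of a simplex.* Let $x_i=\sqrt\kappa X_i$ act on the four-component spinors of the complexified ambient space. The two chiral spaces at $X_i$ are the eigenspaces of $x_i$. Transport from $j$ to $i$ is the rotation in the plane of $x_i$ and $x_j$, whose spin lift is $(1+x_ix_j)/2c_{ij}$. On the eigenspace $x_j=1$ this equals $\Pi_i/c_{ij}$, where $\Pi_i=(1+x_i)/2$.

Write $x_i=z_{0i}x_0+(1+z_{0i})y_i$ with $y_i\perp x_0$. Then $y_i\cdot y_j=g_{ij}$ and $\Pi_i\Pi_0=c_{0i}^2(1+y_i)\Pi_0$. Identifying $x_0^\perp$ with the complex quaternions gives
$$h_{ij}=\frac{c_{0i}c_{0j}}{c_{ij}}\,(1+\bar y_iy_j),\tag{11}$$
where the bar is quaternion conjugation.

Let $\Delta=\det(y_1,\dots,y_4)$. It satisfies $\Delta^2=\det g=\det z/(2^8c_{\rm s}^4)<0$. For the other chirality the $y_i$ are replaced by $\bar y_i$, which reverses $\Delta$ and preserves $g$.

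*(iii) Evaluation.* Let $w_{ij}$ be the vector part of $\bar y_iy_j$. For any permutation $(a,b,c,d)$ of $(1,2,3,4)$,
$$\begin{aligned}
[w_{ba},w_{bc},w_{bd}]&=g_{bb}\det(y_b,y_a,y_c,y_d),\\
[w_{ab},w_{bc},w_{cd}]&=C_{ad}+g_{bc}\det(y_a,y_b,y_c,y_d).
\end{aligned}\tag{12}$$

By homogeneity and invariance under left multiplication, it suffices to check these at $y_b=1$. Let $\mathbf a,\mathbf c,\mathbf d$ be the vector parts of $y_a,y_c,y_d$. Both sides of the first identity equal $[\mathbf a,\mathbf c,\mathbf d]$. Since $w_{cd}=g_{bc}\mathbf d-g_{bd}\mathbf c-\mathbf c\times\mathbf d$, both sides of the second equal $(\mathbf a\times\mathbf c)\cdot(\mathbf c\times\mathbf d)-g_{bc}[\mathbf a,\mathbf c,\mathbf d]$.

Omit the scalar factors of Eq. (11) for the moment. Then $s_i=w_{i,i+1}$ and
$$S=s_1+s_2+g_{22}w_{13},\qquad S'=s_3+s_4-g_{44}w_{13},$$
$$b_i=C_{i,i+1}+(-1)^ig_{i+2,i+3}\Delta .$$
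The two forms of $\omega$ and Eq. (12) give
$$\begin{aligned}
[\omega,s_1+s_2,s_3+s_4]&=b_1b_3-b_2b_4,\\
[\omega,w_{13},s_3+s_4]&=b_2[s_2,w_{13},s_3]+b_1[s_1,w_{13},s_4]=-\Delta(g_{33}b_2+g_{11}b_1),\\
[\omega,s_1+s_2,w_{13}]&=-b_4[s_4,s_1,w_{13}]-b_3[s_3,s_2,w_{13}]=\Delta(g_{11}b_4+g_{33}b_3).
\end{aligned}$$

Jacobi's identity for the cofactors of $g$ reads $C_{1,2}C_{3,4}-C_{1,4}C_{2,3}=\Delta^2(g_{12}g_{34}-g_{14}g_{23})$. It turns the first line into $-\Delta\sum_ig_{i,i+1}b_i$. Adding the three lines with weights $1$, $g_{22}$ and $-g_{44}$ gives $-\Delta\sum_if_ib_i$.

Equation (10) is quadratic in each $h_i$, so restoring the scalar factors yields
$$K=-\frac{c_{\rm s}^4}{c_{\rm r}^2}\,\Delta\,(P+\Delta Q).$$

Finally, the first identity in (12) gives $B_{01}=\pm g_{11}\Delta\prod_{l=2}^4(c_{01}c_{0l}/c_{1l})$. Relabelling the vertices, we get
$$|B_{ij}|=\frac{|1-z_{ij}|\,|\det z|^{1/2}}{32\,c_{ij}\prod_{l\ne i,j}c_{il}c_{jl}} .$$
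Since $P$ and $Q$ are real and $\Delta$ is imaginary, $|B_{13}B_{24}K|$ equals Eq. (8) for both chiralities. ∎

The numerator of $R$ is just as explicit. Tracing products of the $\Pi_i$ around a triangle or a quadrilateral gives
$$t_{ijl}=\frac{1+z_{ij}+z_{jl}+z_{li}}{4c_{ij}c_{jl}c_{li}},\qquad t_{ijlp}=\frac{1+\sum z+z_{ij}z_{lp}-z_{il}z_{jp}+z_{ip}z_{jl}}{8c_{ij}c_{jl}c_{lp}c_{pi}},\tag{13}$$
where $\sum z$ runs over the six pairs of the four vertices. Equation (8) also locates the caustics: a simplex lies on one exactly when edge $13$ or $24$ is null, or when $P=Q=0$.

*Branches*—Call $u$ regular if all $t\neq\pm1$ and the following have irreducible holonomy: the ten trinions, and the two pairs $(h_1h_2,h_3h_4)$ and $(h_2h_3,h_4h_1)$. The trinions include the pairs $(h_i,h_{i+1})$. Each irreducibility condition reads $t^2+t'^2+t''^2-2tt't''\neq1$ for three of the fifteen half-traces, so it depends on $u$ alone.

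Call a simplex generic if its $u$ is regular, $J\ne0$, and no triangle or tetrahedron is null. These conditions hold off the zeros of finitely many rational functions of $z$, none of which vanishes identically. Indeed, $P=-g_{12}(1+g_{12})$ when $g$ differs from the identity only in $g_{12}=g_{21}$.

Regularity can be tested on a small simplex in the round 4-sphere. There the holonomies lie in $\mathrm{SU}(2)$, and irreducibility means non-parallel vector parts. For the trinions this follows from $B_{ij}\neq0$. To leading order $S$ and $-S'$ are the vector parts of $(\bar y_1-\bar y_3)y_2$ and $(\bar y_1-\bar y_3)y_4$, which are independent, and the last pair is analogous. Generic simplices are therefore open and dense.

**Theorem 4.** *Over every regular $u$ there are exactly 32 flat connections, counted with multiplicity, and for generic $u$ they are distinct. For a generic simplex, exactly two flat connections, $A^+$ and $A^-$, have its boundary data on all five $\mathcal S_a$.*

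For spacelike tetrahedra the second statement is known [4,5].

*Proof:* The irreducible pair $(h_1,h_2)$ is fixed by its traces, which uses up the gauge freedom. Given $\langle h_3\rangle$ and $\langle h_2h_3\rangle$, the element $h_3$ is unique up to the centralizer of $h_2$. Thus
$$h_3=a_0+\zeta a_++\zeta^{-1}a_-,\qquad\zeta\in\mathbb C^*,$$
where $a_\pm$ are nonzero nilpotent matrices whose kernels are the eigenlines of $h_2$. Similarly $h_4$ depends on $\eta\in\mathbb C^*$, through nilpotents $a'_\pm$ attached to $h_1$. Prescribing $\langle h_3h_4\rangle$ and $\langle h_1h_2h_3h_4\rangle$ defines two curves of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$.

These curves do not meet outside $(\mathbb C^*)^2$. To see this, note that $\mathrm{tr}(a_\pm h)=0$ exactly when $h$ preserves $\ker a_\pm$. At $\zeta=0$ or $\infty$, with $\eta\in\mathbb C^*$, the equations say that $h_4$ and $h_4h_1h_2$ preserve an eigenline of $h_2$. Then so does $h_1$, contradicting irreducibility. The cases $\eta=0,\infty$ are the same. At the four corners the first equation is $\mathrm{tr}(a_\pm a'_\pm)=0$, with independent signs, and this again requires a common eigenline of $h_1$ and $h_2$.

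Every curve in $\mathbb P^1\times\mathbb P^1$ meets the complement of the torus, so our curves have no common component. By Bézout's theorem they meet in eight points, all in the torus.

The element $h_{13}$ obeys three linear equations and $\det h_{13}=1$. The Gram matrix of $1$, $(h_1h_2)^{-1}$ and $h_3h_4$ is non-degenerate by regularity. The linear equations therefore define a non-null line, which meets $\det h_{13}=1$ twice. The same holds for $h_{24}$, giving $8\cdot2\cdot2=32$ solutions. This argument also shows that no solution escapes to infinity near a regular $u$. By Sard's theorem the solutions are simple for generic $u$.

For the second statement, let $q_l$, $l\in\{0,2,4\}$, be the holonomies of the triangles $13l$ based at vertex 1. The boundary data fix $\langle q_l\rangle$ and $\langle q_lq_p\rangle$, and hence the Gram matrix of the three vector parts. Its determinant is $B_{13}^2\neq0$. So the triple is fixed up to $\mathrm O(3,\mathbb C)$, which leaves two conjugacy classes.

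The three remaining generators are the triangles $1lp$. The boundary data on tetrahedron $13lp$ fix the traces of such a generator against $1,q_l,q_p,q_lq_p$. The squared cross product of the vector parts of $q_l$ and $q_p$ is a nonzero multiple of that tetrahedron's Gram determinant, as one sees in the frame $y_b=1$ used above. Since the tetrahedron is not null, these four matrices form a basis and the generator is determined.

There are thus at most two solutions. The connections $A^\pm$ are two, since they have opposite $B_{13}$. ∎

All 32 branches belong to one connected Lagrangian, and they enter Eq. (2) at the same order in $k$. Fixing $u$ therefore does not produce a cosine. One must also impose the geometric values $v_a^0$ of the five twists.

We do this with a wave packet. Let $\chi$ be smooth and compactly supported on $\mathbb C^5$, with $\int\chi=1$. Take the width $\rho=|k|^{-1+\epsilon}$, where $0<\epsilon<\frac12$, and define
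$$\mathcal A=\int d^{10}\xi\;\chi(\xi)\,e^{-i\mathrm{Re}(k\rho\sum_av_a^0\xi_a)}\,Z(u_{ab},\,u_a+\rho\xi_a).$$

**Theorem 5.** *For a generic 4-simplex in dS or AdS whose areas obey Eq. (6), with any combination of spacelike and timelike faces,*
$$\mathcal A=2e^{i\varphi}\,\frac{\prod|1-t^2|^{1/2}}{|J|}\,\cos\!\Big[\frac{\Lambda\,\mathrm{Im}\,k}{12\pi}\Big(\sum\mathrm a_{ab}\Theta_{ab}-\Lambda V\Big)-\frac\pi2\sum m_{ab}j_{ab}\Big]+O(|k|^{-1+2\epsilon}).\tag{14}$$
*Here $|J|$ and the fifteen $t$ are given by Eqs. (8) and (13), and the real phase $\varphi$ depends on the phase convention for the $u$-basis. The error is uniform on compact sets of generic simplices.*

*Proof:* By Theorem 4, exactly two terms of Eq. (2) have $v_a=v_a^0$ at the center of the packet. In each of them the linear part of the phase cancels. The remaining variation of the phase is $O(|k|\rho^2)$ and that of $R$ is $O(\rho)$. Theorem 3 and Eq. (7) then give the main term.

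In every other term the $\xi$-gradient of the phase is bounded below by a multiple of $|k|\rho=|k|^\epsilon$. Repeated integration by parts makes the term $O(|k|^{-\infty})$. The bound also decays faster than any power of $|v_a-v_a^0|$, so the lifts can be summed. If such a branch lies on a caustic, the same integration by parts applies inside its local oscillatory integral, at fixed $\theta$. Finitely many local expressions suffice because no branch escapes to infinity, and this also gives uniformity. ∎

*Relation with spinfoam models*—Set $|\Lambda\,\mathrm{Im}\,k|/12\pi=1/8\pi G\hbar$ and $\gamma=|\mathrm{Im}\,k/\mathrm{Re}\,k|$. For spacelike tetrahedra, Eq. (14) is the cosine of [2] with its amplitude supplied and no phase offset. With timelike tetrahedra present, the cosine becomes a sine whenever the integer $\sum m_{ab}j_{ab}$ is odd.

Equation (6) gives the areas $8\pi\gamma G\hbar|j|$ for spacelike triangles and $8\pi G\hbar|j|$ for timelike ones. The second spectrum does not involve $\gamma$, as in the $\Lambda=0$ model of Conrady and Hnybida [7].

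The factorization $J=\pm B_{13}B_{24}K$ has a simple origin in recoupling theory. Our trinion graph contains two triangles, so the corresponding $15j$-symbol is a product of two $6j$-symbols and a $9j$-symbol. For small holonomies $K$ reduces to $b_1b_3-b_2b_4$, the type of two-term determinant that Haggard and Littlejohn found for the $9j$-symbol [15]. A geometric measure factor in four dimensions was computed earlier for the flat Euclidean Barrett–Crane model [16], and Eq. (8) is a curved Lorentzian counterpart.

Theorems 1 and 2 are independent of the trinion decomposition, while Eq. (8) and the number 32 refer to our choice of it. The Gaussian states of [5,6] have width of order $|k|^{-1/2}$ and bring in a further, width-dependent determinant, which we have not evaluated. The sum over areas on a full triangulation also remains open. Equation (14) gives the leading weight of a single cell in that sum.
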